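\documentclass{elsarticle}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title{The trace space of a symmetric operator ideal is an order continuous Banach lattice or contains $l_{\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine when Dixmier's construction accounts for all positive traces on a symmetric operator ideal, and which spaces of traces then occur. The quotient of the ideal by its closed commutator subspace either contains $l_{\infty}$ or is an order continuous Banach lattice. The second case holds exactly when the ideal and all of its positive traces are fully symmetric. Every order continuous Banach lattice of density at most continuum arises in this way. In particular, there is a Banach ideal whose continuous traces are the multiples of a single Dixmier trace. This settles in general a question which Sukochev and Zanin \cite{SZcrelle} answered for Fatou norms.
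\end{abstract}

\maketitle

\section{Introduction}

Singular traces entered operator theory with the note \cite{Dixmier} of J. Dixmier. Let $\mu(A)=\{\mu(k,A)\}_{k\geq0}$ be the singular value sequence of a compact operator $A.$ Dixmier showed that, for a concave function $\psi$ increasing to infinity with $\psi(2t)/\psi(t)\to1,$ and for a dilation invariant singular state $\omega$ on $l_{\infty},$ the expression
\begin{equation}\label{dixmier}
\tau_{\omega}(A)=\omega\Big(\frac1{\psi(n+1)}\sum_{k=0}^n\mu(k,A)\Big),\quad A\geq0,
\end{equation}
is additive. It thus gives a trace on the Marcinkiewicz ideal $\M_{\psi},$ which consists of the operators for which the sequence in \eqref{dixmier} is bounded.

Such traces are fully symmetric, that is, monotone with respect to Hardy--Littlewood majorization. Kalton, Sedaev and Sukochev \cite{KSS} proved that $\M_{\psi}$ has no other fully symmetric traces. Sukochev and Zanin \cite{SZ} gave a meaning to \eqref{dixmier} on every fully symmetric ideal containing $\M_{\psi}$ and obtained the following result, in which $\mathcal{L}_1$ is the trace class.

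\begin{thm}[\cite{SZ}]\label{sz density} Let $\E\neq\mathcal{L}_1$ be a fully symmetric operator ideal with a nonzero positive trace. The weak$^*$ closure of the Dixmier traces on $\E$ is the cone of fully symmetric traces.
\end{thm}

Two questions remain. The first is when this cone contains all positive traces. It is Question 3 of \cite{SZcrelle}, where it is attributed to Guido and Isola (see \cite{GI}). Positive traces which are not fully symmetric were found on certain Marcinkiewicz ideals in \cite{KScan}, and on every ideal with a Fatou norm and a nonzero positive singular trace in \cite{SZcrelle}. The general case was left open there.

The second question is what the space of continuous traces can look like. The commutator subspace of an ideal was described in \cite{DFWW}, and traces were matched with shift invariant functionals in \cite{Pietsch,SSUZ}. These results do not say which spaces of traces occur.

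We answer the first question, and we answer the second one whenever there are fewer than $2^{\cc}$ continuous traces ($\cc$ denotes the continuum). Let $\E_h$ and $\E_+$ be the self-adjoint and positive parts of a symmetric operator ideal $\E.$ By the \emph{trace space} of $\E$ we mean the real Banach space
$$X(\E)=\E_h\big/\,\overline{\rm span}\{A-U^*AU:\ A\in\E_h,\ U\mbox{ unitary}\},$$
ordered by the closure of the image of $\E_+.$ Its dual is the space of continuous self-adjoint traces. As in \cite{SZcrelle}, we set
$$\pi(A)=\lim_{m\to\infty}\frac1m\|A^{\oplus m}\|_{\E},\quad A\in\E.$$

\begin{thm}\label{dichotomy} For a symmetric operator ideal $\E,$ the following conditions are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $\E$ is fully symmetric, and so is every positive trace on $\E.$
\item $\pi(A_k)\to0$ whenever $\bigoplus_{k\geq1}A_k\in\E.$
\item $X(\E)$ is an order continuous Banach lattice.
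\item $X(\E)$ has no subspace isomorphic to $l_{\infty}.$
\end{enumerate}
If $\E$ is fully symmetric, they are also equivalent to the following one.
\begin{enumerate}
\item[{\rm(v)}] $X(\E)$ is a vector lattice.
\end{enumerate}
If {\rm(i)--(iv)} fail, then the space of continuous traces on $\E$ has dimension $2^{\cc}.$
\end{thm}

In the setting of Theorem \ref{sz density}, each of these conditions is therefore necessary and sufficient for Dixmier traces to be weak$^*$ dense among all positive traces. Note that full symmetry of the ideal is a conclusion of Theorem \ref{dichotomy}. Hence every ideal which is not fully symmetric, such as those of Russu \cite{Russu}, carries $2^{\cc}$ linearly independent positive traces.

Our second theorem solves the inverse problem.

\begin{thm}\label{range} A Banach lattice is order isometric to the trace space of a fully symmetric operator ideal if and only if it is order continuous and has density at most $\cc.$ The ideal can be chosen different from $\mathcal{L}_1,$ so that all its continuous traces are singular.
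\end{thm}

Thus the separable trace spaces of symmetric operator ideals are precisely the separable order continuous Banach lattices. The space of continuous singular traces can have any finite dimension. It can be the Hilbert lattice $L_2(0,1),$ in which case the cone of positive traces has no extreme rays. On the other hand, $C[0,1]$ is not a trace space. When $X(\E)$ is separable and $\E\neq\mathcal{L}_1,$ no closure is needed: every positive trace is a multiple of a Dixmier trace (Corollary \ref{separable}).

The smallest example is explicit. Fix a free ultrafilter $\U$ on $\mathbb{N}$ and set
$$\tau(A)=\sup_{m\geq1}\,\lim_{k\to\U}\,2^{-k^2}\sum_{n<m4^{k^2}}\mu(n,A).$$
The operators with $\mu(n,A)=O(n^{-1/2})$ and $\tau(A)<\infty$ form a fully symmetric Banach ideal. On its positive cone, every continuous trace is a multiple of $\tau.$ So every operator in this ideal is measurable in the sense of Connes \cite{Connes}, and the Fatou assumption cannot be removed from the result of \cite{SZcrelle} quoted above. Such uniqueness is impossible for traces which are nonzero on the harmonic sequence (Corollary \ref{wild}). All these statements concern continuous traces only.

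Theorem \ref{dichotomy} is obtained by putting together Theorems \ref{lattice theorem}, \ref{tame theorem} and \ref{wild theorem}. The ``only if'' part of Theorem \ref{range} follows from it, since $\E$ has cardinality $\cc.$ The ``if'' part is Theorem \ref{realisation}.

\section{Preliminaries}

We collect the notation and the known results to be used; see \cite{SZcrelle} for background.

The Hilbert space $H$ is separable and has a fixed orthonormal basis indexed by $\mathbb{Z}_+=\{0,1,\dots\}.$ Bounded sequences are identified with diagonal operators. We view $\mu(A)$ also as a step function on $(0,\infty)$ and write
$$K(t,A)=\int_0^t\mu(s,A)ds.$$
The majorization $B\prec\prec A$ means that $K(t,B)\leq K(t,A)$ for all $t>0.$ Each $K(t,\cdot)$ is a norm, and
\begin{equation}\label{ky fan}
K(t,A+B)\leq K(t,A)+K(t,B)\leq K(2t,A+B),\quad A,B\geq0.
\end{equation}

\begin{defi} A symmetric operator ideal is a nonzero Banach space $\E$ of compact operators such that $A\in\E$ and $\mu(B)\leq\mu(A)$ imply $B\in\E$ and $\|B\|_{\E}\leq\|A\|_{\E}.$ It is fully symmetric if $B\prec\prec A$ suffices for the same conclusion.
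\end{defi}

We denote by $E$ the Banach lattice of real sequences which belong to $\E.$ The norm is a Fatou norm if $\|x_n\|_{\E}\to\|x\|_{\E}$ whenever $0\leq x_n\uparrow x\in E$ coordinatewise.

\begin{defi} A trace is a linear functional on $\E$ invariant under unitary conjugation. A trace $\varphi$ is fully symmetric if $\varphi(B)\leq\varphi(A)$ whenever $A,B\in\E_+$ and $B\prec\prec A.$
\end{defi}

Positive traces are automatically continuous, and the value of a trace on $A\geq0$ depends only on $\mu(A).$ We abbreviate $X(\E)$ to $X,$ denote its positive cone by $X_+$ and the quotient map by $q:\E_h\to X.$ Continuous self-adjoint traces are regarded as functionals on both $\E_h$ and $X.$ The functional $\pi$ is a seminorm which depends monotonically on $\mu(A).$ Since $q(A^{\oplus m})=mq(A),$ we have
\begin{equation}\label{q below pi}
\|q(A)\|\leq\pi(A),\quad A\in\E_h.
\end{equation}

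\begin{defi} For nonnegative decreasing sequences $x$ and $y,$ we write $y\lhd x$ if there is $\lambda\in\mathbb{N}$ such that, for all integers $u,v$ with $0\leq\lambda u<v,$
$$K(v,y)-K(\lambda u,y)\leq K(v,x)-K(u,x).$$
\end{defi}

Kalton and Sukochev \cite[Section 5]{KS} proved that, if $y\lhd x$ and $0<\varepsilon<1,$ then $(1-\varepsilon)y$ is a convex combination of sequences $z$ with $\mu(z)\leq x.$ We use this in the following form.

\begin{thm}\label{ks} If $x\in E$ and $y\lhd x,$ then $y\in E,$ $\|y\|_{\E}\leq\|x\|_{\E},$ $\pi(y)\leq\pi(x),$ and $\varphi(y)\leq\varphi(x)$ for every positive trace $\varphi.$
\end{thm}

A Banach lattice is order continuous if every increasing order bounded net in it converges in norm. This holds if and only if the lattice is an order ideal in its bidual. Such a lattice is Dedekind complete and has no subspace isomorphic to $l_{\infty}$ (see \cite[Section 2.4]{MN}). We also need a classical result on operators from $l_{\infty}$ (see \cite{Rosenthal} and \cite[Section VI.1]{DU}).

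\begin{thm}\label{rosenthal} A bounded operator $R$ from $l_{\infty}$ to a Banach space is weakly compact if and only if $\|R\chi_{J_k}\|\to0$ for every sequence of pairwise disjoint sets $J_k.$ If $R$ is not weakly compact, then it is an isomorphism on some subspace isomorphic to $l_{\infty}.$
\end{thm}

The Jordan decomposition of traces is well known. We give the proof because the exact norm matters here.

\begin{lem}\label{jordan} The space $X^*$ is a Banach lattice, and
$$\varphi_+(A)=\sup\{\varphi(B):\ 0\leq B\leq A\},\quad\varphi\in X^*,\ A\in\E_+.$$
\end{lem}
\begin{proof} Define $\varphi_+$ by this formula. It is finite, positively homogeneous, superadditive and unitarily invariant. If $0\leq B\leq A_1+A_2$ with $A_i\in\E_+,$ then $B=C(A_1+A_2)C^*$ for a contraction $C,$ and
$$\varphi(CA_iC^*)=\varphi(A_i^{1/2}C^*CA_i^{1/2})\leq\varphi_+(A_i).$$
So $\varphi_+$ is additive. Its linear extension is the least positive trace dominating $\varphi.$ Hence $X^*$ is a vector lattice and $|\varphi|(A)=\sup\{\varphi(B):-A\leq B\leq A\}$ for $A\in\E_+.$

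If $-A\leq B\leq A$ and $U$ is a self-adjoint unitary with $UB=BU=|B|,$ then $|B|\leq\frac12(A+UAU),$ whence $\|B\|_{\E}\leq\|A\|_{\E}.$ The norm of a positive trace can be computed on $\E_+.$ Therefore the norm is monotone on positive traces and $\|\,|\varphi|\,\|\leq\|\varphi\|.$ The reverse inequality follows from $|\varphi(A)|\leq|\varphi|(|A|),$ $A\in\E_h.$
\end{proof}

In particular, positive traces separate the points of $X.$ Since $X_+$ is closed, the order of $X$ is the one induced by the Banach lattice $X^{**}.$

\section{Traces and the dyadic shift}

This section translates traces into shift invariant functionals, following the idea of Pietsch \cite{Pietsch} (see also \cite{SSUZ}). We need control of the norms, so full proofs are given. The estimate used most often later is Lemma \ref{transport}.

Split $\mathbb{Z}_+$ into the blocks $I_k=\{2^k-1,\dots,2^{k+1}-2\},$ $k\geq0,$ so that $|I_k|=2^k.$ For real sequences $a$ and $x,$ set
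$$(\Lambda a)(n)=2^{-k}a_k\quad(n\in I_k),\qquad(\Gamma x)_k=\sum_{n\in I_k}x(n).$$
Then $\Gamma\Lambda a=a.$ Let $G=\{a:\Lambda a\in E\}$ with the norm $\|a\|=\|\Lambda a\|_{\E}.$ This is a Banach lattice, and $|b|\leq a\in G$ implies $b\in G.$ Infinite sums of nonnegative sequences are understood coordinatewise, unless norm convergence is mentioned.

Let $Sa=(0,a_0,a_1,\dots).$ The operators $\Lambda S^ma$ and $2^{-m}(\Lambda a)^{\oplus2^m}$ have the same nonzero eigenvalues, with multiplicities. Hence $S$ is a contraction on $G$ and
\begin{equation}\label{shift}
q(\Lambda Sa)=q(\Lambda a),\qquad\|S^ma\|\downarrow\pi(\Lambda a).
\end{equation}

For $a\in G_+,$ let $\tilde a$ be the least decreasing majorant of $\Lambda a.$ If $I_k$ is the last block on which $\Lambda a>s>0,$ then the set $\{\tilde a>s\}$ has fewer than $2|I_k|$ elements. So $\tilde a\leq\mu((\Lambda a)^{\oplus2}),$ and
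\begin{equation}\label{envelope}
\tilde a\in E,\qquad\|\tilde a\|_{\E}\leq2\|a\|.
\end{equation}

\begin{lem}\label{average} Let $A\in\E_+$ and $a=\Gamma\mu(A).$ Then $a\in G,$ $\|a\|\leq\|A\|_{\E},$ $\pi(\Lambda a)=\pi(A)$ and $q(\Lambda a)=q(A).$
\end{lem}
\begin{proof} The sequence $\Lambda a$ is decreasing, and $K(\cdot,\Lambda a)$ interpolates the concave function $K(\cdot,A)$ linearly between the nodes $2^k-1.$ For every $v\in\mathbb{Z}_+,$ the interval $[v/2,v]$ contains a node. Thus
$$K(v/2,A)\leq K(v,\Lambda a)\leq K(v,A).$$
As $K(t,\frac12A^{\oplus2})=K(t/2,A),$ this gives $\mu(\frac12A^{\oplus2})\lhd\Lambda a\lhd\mu(A)$ with $\lambda=2.$ It remains to apply Theorem \ref{ks} and to recall that positive traces separate $X.$
\end{proof}

An \emph{invariant functional} is a positive linear functional $f$ on $G$ with $f\circ S=f.$

\begin{lem}\label{correspondence} If $f$ is an invariant functional, then $\varphi_f(A)=f(\Gamma\mu(A)),$ $A\in\E_+,$ extends to a positive trace with $\|\varphi_f\|\leq\|f\|.$ If $0\leq z\leq x$ for some decreasing $x\in E,$ then $\varphi_f(z)=f(\Gamma z).$ In particular, $\varphi_f(\Lambda a)=f(a)$ for $a\in G.$
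\end{lem}
\begin{proof} If the sequence $s_k=b_0+\dots+b_k$ belongs to $G,$ then $b=s-Ss$ and $f(b)=0.$ Put $n_k=2^{k+1}-1.$ For decreasing $x\in E_+$ we have $n_kx(n_k)\leq2(\Gamma x)_k,$ so $\{n_kx(n_k)\}_k\in G.$

Let $A,B\in\E_+$ and $b=\Gamma(\mu(A)+\mu(B)-\mu(A+B)).$ By \eqref{ky fan},
$$0\leq s_k\leq K(2n_k,A+B)-K(n_k,A+B)\leq n_k\mu(n_k,A+B).$$
Hence $f(b)=0$ and $\varphi_f$ is additive. The norm estimate follows from Lemma \ref{average}.

For $b=\Gamma(\mu(z)-z),$ we have
$$0\leq s_k=K(n_k,z)-\sum_{n<n_k}z(n)\leq n_kx(n_k).$$
So $f(b)=0$ again. The last assertion follows by \eqref{envelope} and linearity.
\end{proof}

Moving the entries of a sequence to the right does not increase its norm, provided that the distances are bounded.

\begin{lem}\label{transport} Let $a^{(d)}\in G_+,$ $d\geq1.$ If $J\subset\mathbb{N}$ is finite and $0\leq m<\min J,$ then
$$\Big\|\sum_{d\in J}S^da^{(d)}\Big\|\leq\Big\|S^m\sum_{d\in J}a^{(d)}\Big\|.$$
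If $\sum_{d\geq1}a^{(d)}\leq a\in G,$ then $\Lambda(\sum_{d\geq1}S^da^{(d)})\prec\prec\Lambda a.$
\end{lem}
\begin{proof} After replacing $a^{(d)}$ by $S^ma^{(d)}$ and $d$ by $d-m,$ and inserting zero terms, we may assume that $m=0$ and $J=\{1,\dots,N\}.$ Let $B_d=\Lambda a^{(d)}$ and let $R$ be the row $(B_1^{1/2},\dots,B_N^{1/2}).$ Then $RR^*=\sum_dB_d.$ The block diagonal of $R^*R$ is $\bigoplus_dB_d,$ and it is an average of unitary conjugates of $R^*R.$ Hence
$$\Big\|\bigoplus_dB_d\Big\|_{\E}\leq\Big\|\sum_dB_d\Big\|_{\E}.$$

Define a sequence $z$ as follows. At the start of each block $I_j,$ place consecutive runs of lengths $2^{j-d},$ $1\leq d\leq\min\{N,j\}.$ Let $z$ equal $2^{d-j}a^{(d)}_{j-d}$ on the $d$-th run and $0$ on the rest of $I_j.$ Then $\mu(z)=\mu(\bigoplus_dB_d)$ and $\Gamma z=\sum_dS^da^{(d)}.$

Let $\varrho$ be the permutation which rotates each $I_j$ by $\max\{1,2^{j-N}\}$ places. For $j\geq N,$ the sequence $z$ is constant on each of the $2^N$ consecutive parts of $I_j$ of length $2^{j-N}.$ For $j<N,$ the length of $I_j$ divides $2^N.$ So the average of the sequences $z\circ\varrho^r,$ $0\leq r<2^N,$ is constant on every block, and it equals $\Lambda\Gamma z.$ Thus $\|\Lambda\Gamma z\|_{\E}\leq\|z\|_{\E},$ which proves the first assertion.

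The same argument applies to the norms $K(t,\cdot).$ Letting $N\to\infty,$ we obtain the second assertion.
\end{proof}

The next lemma is a form of the existence theorem of \cite{SZcrelle}.

\begin{lem}\label{norming} For every $A\in\E_+,$ there is an invariant functional $f$ with $\|f\|\leq1$ and $\varphi_f(A)=\|q(A)\|=\pi(A).$
\end{lem}
\begin{proof} Let $a=\Gamma\mu(A)$ and $M_n=\frac1n\sum_{j<n}S^j.$ Apply Lemma \ref{transport} to $a^{(d)}=\frac1nS^{n-d}a,$ $1\leq d\leq n.$ Together with \eqref{shift} and Lemma \ref{average}, it gives
$$\|M_na\|\geq\|S^na\|\geq\pi(A).$$
Choose positive $g_n\in G^*$ with $\|g_n\|\leq1$ and $g_n(M_na)=\|M_na\|.$ A weak$^*$ cluster point $f$ of the sequence $g_n\circ M_n$ is invariant, and $\pi(A)\leq\varphi_f(A)\leq\|q(A)\|.$ Now use \eqref{q below pi}.
\end{proof}

\section{A trace space without $l_{\infty}$ is an order continuous lattice}

Here we compare conditions (ii), (iii) and (iv). Condition (ii) turns out to be a weak compactness statement, and this yields the lattice structure.

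\begin{thm}\label{lattice theorem} Conditions {\rm(ii)}, {\rm(iii)} and {\rm(iv)} of Theorem \ref{dichotomy} are equivalent. If they fail, then $X^*$ has dimension $2^{\cc}.$
\end{thm}
\begin{proof} For decreasing $x\in E_+,$ define $R_x:l_{\infty}\to X$ by $R_xw=q(wx).$ By Lemma \ref{norming}, $\|R_x\chi_J\|=\pi(x\chi_J).$ If the sets $J_k$ are disjoint, then $\bigoplus_kx\chi_{J_k}\in\E.$ Conversely, if $\bigoplus_kA_k\in\E$ has singular value sequence $x,$ then $\mu(A_k)=\mu(x\chi_{J_k})$ for some disjoint sets $J_k.$ By Theorem \ref{rosenthal}, condition (ii) holds if and only if every $R_x$ is weakly compact. The same theorem shows that (iv) implies (ii). We have already recalled that (iii) implies (iv).

Assume (ii). Let $A\in\E_+,$ $x=\mu(A),$ and let $\xi\in X^{**}$ satisfy $0\leq\xi\leq q(A).$ The norm closure $C$ of $\{R_xw:0\leq w\leq1\}$ is convex and weakly compact, hence weak$^*$ closed in $X^{**}.$ It contains $q(B)$ whenever $0\leq B\leq A,$ because $\mu(B)\leq x.$ By Lemma \ref{jordan},
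$$\xi(\varphi)\leq\xi(\varphi_+)\leq\varphi_+(A)\leq\sup_{\eta\in C}\varphi(\eta),\quad\varphi\in X^*.$$
The separation theorem gives $\xi\in C\subset X.$

It follows that
$$X=\{\xi\in X^{**}:\ |\xi|\leq q(A)\mbox{ for some }A\in\E_+\}.$$
Indeed, for $\xi$ in the right hand side we have just shown that $\xi_{\pm}\in X,$ while $|q(A)|\leq q(|A|)$ for $A\in\E_h.$ So $X$ is a closed order ideal of $X^{**}.$ It is therefore a Banach lattice, and it is order continuous.

Finally, if $X$ contains $l_{\infty},$ then $X^*$ maps onto $l_{\infty}^*,$ which has dimension $2^{\cc}.$ The dimension of $X^*$ cannot be larger, since $X$ has cardinality $\cc.$
\end{proof}

\section{Order continuity implies full symmetry}

Our aim in this section is Theorem \ref{tame theorem}. Hardy--Littlewood majorization allows mass to move to the right over unbounded distances. We show that, when $X$ is order continuous, the mass which moves far is small in norm. The plan of reducing $\prec\prec$ to $\lhd$ up to a small error comes from the study of orbits in \cite{KSZ}, which continues \cite{BM}.

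\begin{lem}\label{series} Suppose that $X$ is an order continuous Banach lattice. If $a^{(d)}\geq0$ and $\sum_{d\geq1}a^{(d)}\leq a\in G,$ then the series $\sum_{d\geq1}S^da^{(d)}$ converges in the norm of $G.$
\end{lem}
\begin{proof} Otherwise, there are $\delta>0$ and disjoint finite sets $J_k$ with $\min J_k>k$ such that $\|\sum_{d\in J_k}S^da^{(d)}\|\geq\delta.$ Put $b^{(k)}=\sum_{d\in J_k}a^{(d)}.$ By Lemma \ref{transport},
$$\|S^mb^{(k)}\|\geq\delta,\quad m\leq k.$$
Split $\mathbb{N}$ into infinite sets $N_1,N_2,\dots$ and put $c^{(j)}=\sum_{k\in N_j}b^{(k)}.$ Each $N_j$ contains arbitrarily large $k,$ so $\|S^mc^{(j)}\|\geq\delta$ for all $m.$ By \eqref{shift} and Lemma \ref{norming}, $\|q(\Lambda c^{(j)})\|\geq\delta$ for all $j.$ However, the partial sums of $\sum_jq(\Lambda c^{(j)})$ increase and are dominated by $q(\Lambda a),$ so they converge. This is a contradiction.
\end{proof}

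\begin{thm}\label{tame theorem} If $X$ is an order continuous Banach lattice, then $\E$ is fully symmetric and every positive trace on $\E$ is fully symmetric.
\end{thm}
\begin{proof} Let $x\in E$ and $y\prec\prec x$ be nonnegative decreasing sequences. For $i,j\geq0,$ let $t_{ij}$ be the length of the intersection
$$\big(K(2^i-1,x),K(2^{i+1}-1,x)\big]\cap\big(K(2^j-1,y),K(2^{j+1}-1,y)\big].$$
Put $a^{(d)}_i=t_{i,i+d},$ so that $\sum_{d\geq1}a^{(d)}\leq\Gamma x.$ Fix $\varepsilon>0.$ By Lemma \ref{series}, there is $N\geq1$ such that
$$r=\sum_{d>N}S^da^{(d)}\in G,\qquad\|r\|\leq\varepsilon.$$
Note that $r_j=\sum_{i<j-N}t_{ij}.$ We claim that
\begin{equation}\label{claim}
y\lhd x+2\tilde r\quad\mbox{with }\lambda=2^{N+1}.
\end{equation}

Let $0\leq\lambda u<v.$ We have to estimate the length of the interval
$$\Delta=\big(K(\lambda u,y),K(v,y)\big].$$
Since $y\prec\prec x,$ the part of $\Delta$ to the right of $K(u,x)$ has length at most $K(v,x)-K(u,x).$ So it suffices to bound the length of $\Delta'=\Delta\cap(0,K(u,x)]$ by $2(K(v,\tilde r)-K(u,\tilde r)).$

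If $u=0,$ then $\Delta'$ is empty. Otherwise, define $i_0$ and $j_0\leq j_1$ by
$$u-1\in I_{i_0},\qquad\lambda u\in I_{j_0},\qquad v-1\in I_{j_1}.$$
Then $2^{i_0}\leq u\leq2^{i_0+1}-1$ and $j_0\geq i_0+N+1.$ The length of $\Delta'$ is at most
$$\sum_{j=j_0}^{j_1}\sum_{i\leq i_0}t_{ij}\leq\sum_{j=j_0}^{j_1}r_j\leq2\sum_{j=j_0}^{j_1}\sum_{n\in I_{j-1}}\tilde r(n).$$
The last step uses the fact that $\tilde r\geq2^{-j}r_j$ on $I_{j-1}.$ Since $j_0-1\geq i_0+1,$ the blocks $I_{j_0-1},\dots,I_{j_1-1}$ lie in $\{u,\dots,v-1\}.$ This proves \eqref{claim}.

By Theorem \ref{ks} and \eqref{envelope}, we have $y\in E$ and, for every positive trace $\varphi,$
$$\|y\|_{\E}\leq\|x\|_{\E}+4\varepsilon,\qquad\varphi(y)\leq\varphi(x)+4\varepsilon\|\varphi\|.$$
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\section{Traces which are not fully symmetric}

We now complete the proof of Theorem \ref{dichotomy}. When (ii) fails, we concentrate mass on sparse arithmetic progressions, shift it, and tell the two positions apart by slowly varying weights.

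\begin{thm}\label{wild theorem} Let $\E$ be a fully symmetric operator ideal which does not satisfy condition {\rm(ii)} of Theorem \ref{dichotomy}. Then some positive trace on $\E$ is not fully symmetric, and $X$ is not a vector lattice.
\end{thm}
\begin{proof} There are a decreasing $x\in E_+,$ a number $\delta>0$ and disjoint sets $J_k,$ $k\geq1,$ with $\pi(x\chi_{J_k})\geq\delta.$ Put $a^{(k)}=\Gamma(x\chi_{J_k}),$ so that $\sum_ka^{(k)}\leq\Gamma x.$ Lemmas \ref{norming} and \ref{correspondence} provide invariant functionals $f_k$ with
$$\|f_k\|\leq1,\qquad f_k(a^{(k)})\geq\delta.$$

Set $n_k=2^{k^2},$ $P_k=n_k+4n_k\mathbb{Z}_+$ and $Q_k=P_k+n_k.$ The elements of $P_k$ and $Q_k$ have $2$-adic valuations $k^2$ and $k^2+1,$ respectively. Hence all these sets are pairwise disjoint. Those with index at least $k$ lie in $n_k\mathbb{Z}.$

Let $b^{(k)}$ be obtained from $a^{(k)}$ by moving the entry at each place $i$ to the first element of $P_k$ greater than $i,$ and adding the entries which arrive at the same place. The distances lie between $1$ and $4n_k.$ Put $c^{(k)}=S^{n_k}b^{(k)}$; this sequence is supported in $Q_k.$ By invariance and \eqref{shift},
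\begin{equation}\label{pieces}
f_k(c^{(k)})=f_k(a^{(k)})\geq\delta,\qquad q(\Lambda c^{(k)})=q(\Lambda b^{(k)}).
\end{equation}
Let $b=\sum_kb^{(k)},$ $c=\sum_kc^{(k)}$ and $c^{\geq k}=\sum_{j\geq k}c^{(j)}.$ Group the entries by the distance they have moved. Lemma \ref{transport} and the full symmetry of $\E$ then give $b,c\in G$ and
$$\Lambda c\prec\prec\Lambda b\prec\prec\Lambda\Gamma x.$$

Define weights
$$w_k(i)=\max\Big\{0,\ 1-\frac1{n_k}{\rm dist}\Big(i,\bigcup_{j\geq k}Q_j\Big)\Big\},\quad i\geq0.$$
For $j\geq k,$ we have $w_k=1$ on $Q_j$ and $w_k=0$ on $P_j.$ Also, $|w_k(i+n)-w_k(i)|\leq n/n_k.$ Since $w_kS^nz=S^n(w_k(\cdot+n)z),$ it follows that
\begin{equation}\label{slow}
|f_k(w_k(S^nz-z))|\leq\frac{n}{n_k}f_k(z),\quad z\in G_+.
\end{equation}
Fix a free ultrafilter $\U$ and set
$$f(z)=\lim_{k\to\U}f_k(w_kz),\qquad g(z)=\lim_{k\to\U}f_k(z),\qquad\theta=\lim_{k\to\U}f_k(c^{\geq k}).$$
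Both $f$ and $g$ are invariant functionals, the first one by \eqref{slow}. Clearly, $f\leq g$ and $\theta\geq\delta.$ We have
$$w_k(c-b)=c^{\geq k}+\sum_{j<k}w_k(S^{n_j}b^{(j)}-b^{(j)}).$$
By \eqref{slow}, the value of $f_k$ on the last sum is at most $\|b\|n_{k-1}/n_k$ in modulus, and this tends to $0.$ Therefore
$$\varphi_f(\Lambda c)-\varphi_f(\Lambda b)=f(c-b)=\theta>0.$$
So the positive trace $\varphi_f$ is not fully symmetric.

Let $\xi=q(\Lambda c)-q(\Lambda b).$ By \eqref{pieces}, every element $q(\Lambda c^{\geq k})$ dominates both $\xi$ and $0.$ If the supremum $\eta=\xi\vee0$ existed in $X,$ we would have
$$\theta=\varphi_f(\xi)\leq\varphi_f(\eta)\leq\varphi_g(\eta)=\lim_{k\to\U}\varphi_{f_k}(\eta)\leq\lim_{k\to\U}f_k(c^{\geq k+1})\leq\theta-\delta.$$
Hence $X$ is not a vector lattice.
\end{proof}

\section{Order continuous lattices are trace spaces}

This section leads to Theorem \ref{realisation}. We build a Dixmier trace with values in a given lattice, and show that all continuous scalar traces on its domain factor through it. Sampling the partial sums along a sparse sequence is an idea found in \cite{Varga}. For earlier examples of fully symmetric spaces without a Fatou norm, see \cite{SSS}.

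Throughout the section, $Y$ is an order continuous Banach lattice of density at most $\cc,$ and $l_{\infty}$ consists of real sequences indexed by $\mathbb{N}=\{1,2,\dots\}.$

\begin{lem}\label{boolean} There are infinite sets $N_{\gamma}\subset\mathbb{N}$ with pairwise finite intersections, and lattice homomorphisms $\Theta_{\gamma}:l_{\infty}\to Y,$ with the following properties.
\begin{enumerate}
\item $\Theta_{\gamma}w=0$ if $w$ tends to $0$ along $N_{\gamma}.$
\item The ranges of the maps $\Theta_{\gamma}$ are pairwise disjoint in the lattice sense, and their linear span is dense in $Y.$
\end{enumerate}
\end{lem}
\begin{proof} The cardinality of $Y$ is at most $\cc.$ Take a maximal disjoint family $\{e_{\gamma}\}$ of nonzero positive elements of $Y.$ It has at most $\cc$ members, so there is an almost disjoint family $\{N_{\gamma}\}$ with the same index set.

The components of $e_{\gamma}$ form a complete Boolean algebra $\mathcal{B}_{\gamma}$ of cardinality at most $\cc.$ By the Fichtenholz--Kantorovich theorem, the algebra of subsets of $N_{\gamma}$ modulo finite sets has a free subalgebra on $\cc$ generators. Map this subalgebra onto $\mathcal{B}_{\gamma}.$ By Sikorski's theorem, the map extends to a homomorphism $h_{\gamma}$ from the whole algebra to $\mathcal{B}_{\gamma}$ (see \cite{Koppelberg} for both theorems). The formula $\Theta_{\gamma}\chi_J=h_{\gamma}(J\cap N_{\gamma})$ extends by linearity and continuity to a lattice homomorphism with $|\Theta_{\gamma}w|\leq\|w\|_{\infty}e_{\gamma}.$ The first property and the disjointness are clear.

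By Freudenthal's spectral theorem, the range of $\Theta_{\gamma}$ is dense in the ideal generated by $e_{\gamma}.$ The sum of these ideals is order dense in $Y$ by maximality, hence norm dense by order continuity.
\end{proof}

For a finite set $F$ of indices, put $\Theta_F=\sum_{\gamma\in F}\Theta_{\gamma}$ and $N_F=\bigcup_{\gamma\in F}N_{\gamma}.$ Let $W$ consist of the bounded sequences which are supported in some $N_F.$ For $w\in W,$ the sum $\Theta w=\sum_{\gamma}\Theta_{\gamma}w$ has finitely many nonzero terms. The map $\Theta:W\to Y$ is a lattice homomorphism. It satisfies $\Theta(w\chi_{N_F})=\Theta_Fw$ for $w\in l_{\infty},$ so its range is dense.

Let $\M$ be the Marcinkiewicz ideal with the norm $\|A\|_{\M}=\sup_{t>0}t^{-1/2}K(t,A).$ For $A\in\M$ and $m\geq0,$ set
$$\mathbf{T}_m(A)=\big\{2^{-k^2}K(2^{2k^2+m+1}-1,A)\big\}_{k\geq1}\in l_{\infty}.$$
The map $\mathbf{T}_m$ is continuous, subadditive, absolutely homogeneous and monotone with respect to $\prec\prec.$ The net $\Theta_F\mathbf{T}_m(A)$ increases in $F$ and $m.$ Let $\E$ be the set of all $A\in\M$ for which this net is order bounded in $Y.$ For such $A,$ the net converges in norm to its supremum, which we denote by $p(A).$ Put
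$$\|A\|_{\E}=\|A\|_{\M}+\|p(A)\|_Y.$$

\begin{lem}\label{vector trace} The space $\E$ is a fully symmetric operator ideal different from $\mathcal{L}_1.$ The restriction of $p$ to $\E_+$ extends to a unitarily invariant positive linear contraction $\tau:\E_h\to Y.$ Moreover,
\begin{equation}\label{q below p}
\|\tau(A)\|_Y\leq\|q(A)\|\leq\|p(A)\|_Y,\quad A\in\E_h.
\end{equation}
\end{lem}
\begin{proof} The properties of $\mathbf{T}_m$ show that $\E$ is a normed space which satisfies the condition of full symmetry. Suppose that $\sum_j\|A_j\|_{\E}<\infty.$ The series $R_n=\sum_{j\geq n}A_j$ converges in $\M,$ and
$$\Theta_F\mathbf{T}_m(R_n)\leq\sum_{j\geq n}p(A_j)$$
for all $F$ and $m,$ by continuity and subadditivity. So $R_n\in\E$ and $\|R_n\|_{\E}\leq\sum_{j\geq n}\|A_j\|_{\E}.$ Hence $\E$ is complete. If $K(t,A)=o(t^{1/2})$ at infinity, then $\mathbf{T}_m(A)\in c_0$ for all $m,$ so that $A\in\E.$ In particular, $\E\neq\mathcal{L}_1.$

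Additivity is proved as in \cite{Dixmier}. By \eqref{ky fan},
$$\mathbf{T}_m(A+B)\leq\mathbf{T}_m(A)+\mathbf{T}_m(B)\leq\mathbf{T}_{m+1}(A+B),\quad A,B\in\E_+,$$
whence $p(A+B)=p(A)+p(B).$ The linear extension satisfies $|\tau(A)|\leq p(A).$ It is a unitarily invariant contraction, which gives the first inequality in \eqref{q below p}. Finally,
$$\frac1n\|A^{\oplus n}\|_{\E}=n^{-1/2}\|A\|_{\M}+\|p(A)\|_Y.$$
Thus $\pi(A)=\|p(A)\|_Y,$ and the second inequality is \eqref{q below pi}.
\end{proof}

\begin{thm}\label{realisation} The map $\tau$ induces an isometric order isomorphism of $X(\E)$ onto $Y.$
\end{thm}
\begin{proof} For $w\in W,$ let $\hat w$ be the sequence with the entry $2^{k^2}w_k$ at the place $2k^2,$ $k\geq1,$ and zeros elsewhere. Put $Vw=\Lambda\hat w.$ This sequence equals $2^{-k^2}w_k$ on a block of length $4^{k^2}.$ So $K(t,Vw)$ lies between the largest term and the sum of the series
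$$\sum_{j\geq1}|w_j|2^{-j^2}\min\{t,4^{j^2}\}.$$
Comparison with geometric series shows that $Vw\in\M.$ We also obtain
$$0\leq\mathbf{T}_m(Vw)_k-|w_k|\leq\|w\|_{\infty}\Big(\sum_{j<k}2^{j^2-k^2}+2^{m+1}\sum_{j>k}2^{k^2-j^2}\Big),$$
and the right hand side tends to $0$ as $k\to\infty.$ Therefore $Vw\in\E,$ $p(Vw)=|\Theta w|$ and $\tau(Vw)=\Theta w.$ By \eqref{q below p},
\begin{equation}\label{isometry}
\|q(Vw)\|=\|\tau(Vw)\|_Y,\quad w\in W.
\end{equation}

We claim that $q(VW)$ is dense in $X(\E).$ Let $A\in\E_+$ and $a=\Gamma\mu(A).$ Fix $F$ and $m.$ The windows $\{i:|i-2k^2|\leq m\}$ with $k\in N_F$ and $k>m$ are pairwise disjoint. Let $a'$ agree with $a$ on their union and vanish elsewhere. For these $k,$ put
$$w_k=2^{-k^2}\sum_{|i-2k^2|\leq m}a_i,$$
and let $w_k=0$ for all other $k.$ For $k\in N_F$ with $k>m,$ we have
\begin{equation}\label{window}
0\leq\mathbf{T}_m(A)_k-w_k=2^{-k^2}K(2^{2k^2-m}-1,A)\leq2^{-m/2}\|A\|_{\M}.
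\end{equation}
In particular, $w\in W.$ The sequence $S^m\hat w$ is obtained from $a'$ by moving entries to the right by at most $2m$ places. So $q(Vw)=q(\Lambda a')$ by \eqref{shift}. In view of Lemma \ref{average},
$$q(A)-q(Vw)=q(\Lambda(a-a')).$$
The operator $\Lambda(a-a')$ is positive, so $p$ and $\tau$ agree on it. Since $\tau$ factors through $q,$ it follows from \eqref{q below p} and \eqref{window} that
\begin{align*}
\|q(A)-q(Vw)\|&=\|\tau(A)-\Theta w\|_Y\\
&\leq\|\tau(A)-\Theta_F\mathbf{T}_m(A)\|_Y+2^{-m/2}\|A\|_{\M}\|\Theta_F1\|_Y.
\end{align*}
Given $\varepsilon>0,$ choose $F$ so that the first summand is less than $\varepsilon$ for all large $m.$ The second one tends to $0$ as $m\to\infty.$ This proves the claim.

By \eqref{isometry}, the induced map $X(\E)\to Y$ is an isometry. Its range contains $\Theta W,$ so it is onto. The image of $X_+$ is a closed subset of $Y_+$ which contains the dense subset $\Theta W_+.$ Hence it equals $Y_+.$
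\end{proof}

\section{Dixmier representation of positive traces}

We end with two consequences of Theorem \ref{dichotomy}. The first removes the closure from Theorem \ref{sz density} for separable trace spaces. The second explains why the ideals of the preceding section are not found among the classical ones.

\begin{lem}\label{singular} If $\E\neq\mathcal{L}_1,$ then every continuous trace on $\E$ vanishes on $\mathcal{L}_1.$
\end{lem}
\begin{proof} Let $P$ be a rank one projection. For positive $A$ of finite rank,
$${\rm Tr}(A)\|q(P)\|=\|q(A)\|\leq\|A\|_{\E}\leq{\rm Tr}(A)\|P\|_{\E}.$$
So $\mathcal{L}_1$ lies in the closure of the finite rank operators in $\E.$ If $q(P)\neq0,$ then the same inequalities, applied to truncations, give $\E=\mathcal{L}_1.$
\end{proof}

We use two facts from \cite[Lemma 3.2 and Theorem 5.2]{SZ}. Let $\varphi$ be a fully symmetric trace on a fully symmetric ideal $\E\supset\M_{\psi},$ where $\psi$ is unbounded. First, the formula
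$$\varphi_{normal,\psi}(A)=\sup\{\varphi(C):\ C\in\M_{\psi},\ 0\leq C\prec\prec A\},\quad A\in\E_+,$$
defines a positive trace which agrees with $\varphi$ on $\M_{\psi}.$ Second, if $\varphi=\varphi_{normal,\psi}\neq0,$ then $\varphi$ is a positive multiple of a Dixmier trace \eqref{dixmier}. Here $\omega$ is extended to unbounded positive sequences by $\omega(x)=\sup_n\omega(\min\{x,n\}).$

\begin{cor}\label{separable} Let $\E\neq\mathcal{L}_1$ be a symmetric operator ideal such that $X(\E)$ is separable and nonzero. There is one function $\psi$ such that every nonzero positive trace on $\E$ is a multiple of a Dixmier trace \eqref{dixmier}.
\end{cor}
\begin{proof} Condition (iv) holds, so $\E$ and its positive traces are fully symmetric. Choose $B_n\in\E_+$ of norm $1$ such that the elements $q(B_n)$ span a dense subspace of $X.$ Put $B=\sum_n2^{-n}B_n$ and $\psi=K(\cdot,B).$ Then $B_n\in\M_{\psi}\subset\E,$ and $\psi$ is unbounded by Lemma \ref{singular}. If $\varphi$ is a positive trace, then the continuous traces $\varphi$ and $\varphi_{normal,\psi}$ agree on every $B_n.$ Hence they are equal.
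\end{proof}

\begin{cor}\label{wild} Let $\E$ be a symmetric operator ideal. Conditions {\rm(i)--(iv)} fail, and $\E$ has $2^{\cc}$ linearly independent positive traces, in each of the following cases.
\begin{enumerate}
\item $\E\neq\mathcal{L}_1$ has a Fatou norm and a nonzero continuous trace.
\item $\E$ contains $\{\frac1{n+1}\}_{n\geq0},$ and some continuous trace is nonzero on this sequence.
\end{enumerate}
\end{cor}
\begin{proof} In both cases we show that the conclusion of Lemma \ref{series} fails.

In the first case, take $a\in G_+$ and $\delta>0$ with $\|q(\Lambda a)\|>\delta.$ By \eqref{shift} and Lemma \ref{singular}, $\|S^d(a\chi_{[n,\infty)})\|>\delta$ for all $d$ and $n.$ The Fatou norm allows us to choose consecutive finite intervals $J_d$ with $\|S^d(a\chi_{J_d})\|>\delta.$ Take $a^{(d)}=a\chi_{J_d}.$

In the second case, $\frac1{n+1}\leq(\Lambda1)(n)\leq\frac2{n+1}.$ So the constant sequence $1$ belongs to $G,$ and $q(\Lambda1)\neq0$ by Lemma \ref{norming}. By Lemma \ref{singular}, the sequence $\{\chi_{[0,n]}\}_n$ is not Cauchy in $G.$ Hence there is $\delta>0$ such that finite intervals $J$ with $\|\chi_J\|\geq\delta$ can be found arbitrarily far to the right. Choose such intervals $J_d$ so that the translates $J_d-d$ are disjoint subsets of $\mathbb{Z}_+,$ and take $a^{(d)}=\chi_{J_d-d}.$ Then $\sum_da^{(d)}\leq1$ and $\|S^da^{(d)}\|\geq\delta$ for all $d.$
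\end{proof}

Combined with Theorem \ref{wild theorem}, the first case recovers the result of \cite{SZcrelle} on the existence of positive traces which are not fully symmetric.

\end{document}
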